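\documentclass[twoside,11pt]{article}
\usepackage{amsmath,latexsym,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{rem}[te]{Remark}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\la{\langle}
\def\ra{\rangle}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\U{{\mathcal U}}
\def\e{\varepsilon}
\def\d{\delta}
\def\k{\kappa}
\def\s{\sigma}
\def\f{\varphi}
\def\dom{\mathop{\rm dom}\nolimits}
\def\ran{\mathop{\rm ran}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf REVERSIBLE AND IRREVERSIBLE UNIT-DISTANCE GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
By a theorem of Benz, a map from a normed space of dimension at least two into a strictly convex space is an isometry if it preserves the distances $1$ and $r$, where $r>1$ is an integer. The Aleksandrov--Rassias problem asks whether this holds for non-integer $r$. We show that it fails for every such $r$. The counterexamples are uniformly continuous bijections from a Hilbert space onto uniformly convex spaces arbitrarily close to it. Bijectivity comes from a back and forth construction of the kind used to detect non-reversible trees. The same construction gives a uniformly convex space with a uniformly continuous self-bijection which preserves the distance $1$ and is not an isometry.

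For Hilbert spaces themselves the opposite is true: every surjection from an infinite-dimensional Hilbert space onto a Hilbert space which preserves the distance $1$ is an isometry. So the unit-distance graphs of these spaces are reversible, and an arbitrarily small change of the norm can destroy this property.
\end{abstract}

\section{Introduction}\label{S1}
A bijective endomorphism of a relational structure is called a {\it condensation}, and a structure is {\it reversible} iff it has no condensations other than automorphisms. Kurili\'c \cite{Kur} detected a class of non-reversible trees by a back and forth construction with partial condensations (Fact 3.1 and Theorem 3.2 of \cite{Kur}). That construction exploits an asymmetry. Relations have to be preserved in one direction only. So an unused root, which is unrelated to everything mapped so far, may be sent to any point still missing from the range.

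Here we carry this idea to metric geometry. A map $f$ between real normed spaces {\it preserves the distance} $\ell$ iff $\|x-y\|=\ell$ implies $\|f(x)-f(y)\|=\ell$. The maps of a space into itself which preserve the distance $1$ are the endomorphisms of its {\it unit-distance graph}. Aleksandrov \cite{Ale} asked when such maps must be isometries. The two basic positive results are the following.

\begin{fac}[\cite{BQ}]\label{FBQ}
If $2\leq n<\infty$, then each self-map of the Euclidean space $\R^n$ preserving the distance $1$ is an isometry. This is false for $\ell_2$.
\end{fac}
\begin{fac}[\cite{Ben}, see also \cite{BB}]\label{FBenz}
Let $X$ and $Y$ be normed spaces, where $\dim X\geq 2$ and $Y$ is strictly convex, and let $r>1$ be an integer. If $f:X\to Y$ preserves the distances $1$ and $r$, then $f$ is an affine isometry.
\end{fac}
They lead to two questions raised by Rassias (see \cite{Ras83,Ras99,TX}). The first is known as the {\it Aleksandrov--Rassias problem}.

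\vspace{1mm}
(Q1) Is Fact \ref{FBenz} true when $r>1$ is not an integer?

(Q2) Must a map preserving the distance $1$ be an isometry, if it is surjective, or continuous and surjective?
\vspace{1mm}

\noindent
Positive answers to (Q1) are known for Hilbert targets and particular ranges of $r$ (see \cite{BC,Xia}). In (Q2) some convexity is needed: apply $t\mapsto\lfloor t\rfloor+(t-\lfloor t\rfloor)^2$ to both coordinates of the plane with the maximum norm. Mielnik and Rassias \cite{MR} gave a positive answer for homeomorphisms of Hilbert space, and Rassias and \v Semrl \cite{RS} treated surjections preserving the distance $1$ in both directions. As far as we know, (Q1) has remained open, and so has (Q2) for strictly convex spaces, already for surjections of $\ell_2$. None of the results quoted in this section is used in our proofs.

In Section \ref{S3} we use a back and forth system to turn a bounded injection of a large Hilbert space into a bijection, by a perturbation with an arbitrarily small Lipschitz constant. Far away balls play the role of unused roots. In contrast to \cite{Kur}, the structure to be preserved is chosen afterwards: in Sections \ref{S4} and \ref{S5} we fit the norm to the bijection.

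In Section \ref{S4} this gives a uniformly convex space with a non-reversible unit-distance graph, and a negative answer to both forms of (Q2) for such spaces (Theorem \ref{Tself}).

In Section \ref{S5} we show that the answer to (Q1) is negative for every non-integer $r>1$ (Theorem \ref{Ttwo}). The domain can be any non-zero Hilbert space, for example the plane. For suitable nonseparable domains the map can be a bijection.

In Sections \ref{S6} and \ref{S7} we prove, by different methods, that (Q2) has a positive answer for infinite-dimensional Hilbert spaces, without any continuity assumption (Theorem \ref{THil}).

Some ingredients have close precedents. Rigid simplices go back to \cite{BQ}. The pattern of Section \ref{S6}, a category argument followed by the spreading of a local isometry, appears in Mori's work \cite{Mor} on Problem 155 of the Scottish Book. Non-isometric bijections which are locally isometric, or non-expansive on a ball, were constructed by Ishiki \cite{Ish} and by Colbrook and Sadeghi \cite{CS}. The latter also cover the target from disjoint regions and label the images to keep the map injective. Those maps are $1$-Lipschitz, and their targets are not strictly convex.

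\section{Preliminaries}\label{S2}
\paragraph{Basic definitions and notation}
All spaces are real. Hilbert norms are denoted by $|\cdot|$, and $S(x,\rho)$ is the sphere with centre $x$ and radius $\rho$. The dimension of a Hilbert space is the size of an orthonormal basis. A norm $\|\cdot\|$ on a Hilbert space is {\it $\e$-Hilbertian} iff $(1-\e)\|x\|\leq|x|\leq(1+\e)\|x\|$, for all $x$. Isometries are not assumed to be onto. {\it Positive definite} means positive semidefinite; such kernels are closed under sums, products and pointwise limits.

\paragraph{Elementary facts}
\begin{fac}[\cite{Sch}]\label{FSch}
If $H$ is a Hilbert space, $L>0$ and $\alpha\in\{1,2\}$, then there is a map $\Gamma$ from $H$ to the unit sphere of a Hilbert space such that
$\la\Gamma x,\Gamma y\ra=\exp(-L|x-y|^\alpha)$.
\end{fac}
Such a map is injective and uniformly continuous. So its range fits into any infinite-dimensional Hilbert space of dimension at least $\dim H$. When $\alpha=1$ and $L\geq 1$ we write
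$$k(x,y)=\exp(-L|x-y|),\qquad \Delta(x,y)=1-k(x,y)={\textstyle\frac12}|\Gamma x-\Gamma y|^2,$$
and for pairs $e=(x,y)$ and $e'=(x',y')$ we put $D(e,e')=\Delta(x,x')+\Delta(y,y')\leq 2$. The triangle inequality gives
\begin{equation}\label{Ek}
k(z,y)\geq k(z,x)\,k(x,y).
\end{equation}

\begin{fac}\label{FLip}
If $\Phi$ is $\d$-Lipschitz, $\ell\geq 1$ and $|x-y|,|x'-y'|\leq\ell$, then
$$|(\Phi x-\Phi y)-(\Phi x'-\Phi y')|\leq 4\ell\d\,D(e,e').$$
\end{fac}
\dok
If $|x-x'|,|y-y'|\leq1$, then the left side is at most $\d(|x-x'|+|y-y'|)\leq 2\d D(e,e')$. Otherwise $D(e,e')\geq\frac12$, and the left side is at most $2\ell\d$.
\kdok

The next statement uses the standard description of strongly convex sets as intersections of balls.
\begin{fac}\label{Fnorm}
Let $0<\e<1$ and $c>0$. Let $\{v_e:e\in E\}$ be a subset of a Hilbert space $K$ closed under $v\mapsto-v$, and let $n_e$, $e\in E$, be unit vectors such that
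$$|v_e-n_e|\leq\e\quad\mbox{and}\quad\la n_e,v_e-v_{e'}\ra\geq c\,|v_e-v_{e'}|^2,\quad\mbox{for all }e,e'\in E.$$
Then there is a uniformly convex $\e$-Hilbertian norm on $K$ in which every $v_e$ has norm $1$.
\end{fac}
\dok
Let $\rho=\max\{2,\frac1{2c}\}$ and let $B_e$ be the closed ball with centre $v_e-\rho n_e$ and radius $\rho$. Then $v_e\in\partial B_e$. Every $v_{e'}$ belongs to $B_e$, because $|v_{e'}-v_e|^2\leq2\rho\la n_e,v_e-v_{e'}\ra$. Since $|v_e-\rho n_e|\leq\rho-1+\e$, the ball $B_e$ contains all $x$ with $|x|\leq1-\e$. So
$$C=\{x:|x|\leq1+\e\}\cap\bigcap_{e\in E}(B_e\cap-B_e)$$
is the unit ball of an $\e$-Hilbertian norm, and all $v_e$ lie on its boundary. A ball of radius at most $\rho$ which contains $x$ and $y$ contains the ball of radius $|x-y|^2/8\rho$ about $\frac12(x+y)$. The same is therefore true of $C$, and the norm is uniformly convex.
\kdok

The last fact is a form of Bernstein's theorem on polynomial approximation (see \cite{DL}).
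\begin{fac}\label{FBer}
For $r>0$ and $0<\rho<1$ there are $\eta,C>0$ with the following property. Let $w:[-r,r]\to[-1,1]$ be continuous. Suppose that $|\int w\,d\mu|\leq2\rho^p$ whenever $p\geq1$ and $\mu$ is a signed measure of total variation $1$, supported by finitely many rationals of $[-r,r]$, which annihilates the polynomials of degree $<p$. Then $w$ agrees on $(-\eta,\eta)$ with a holomorphic function on the disc $|\zeta|<\eta$, bounded by $C$.
\end{fac}
\dok
By the alternation theorem, the distance from $w$ to the polynomials of degree $<p$ equals $|\int w\,d\mu|$, where $\mu$ is the normalized divided difference at some $p+1$ nodes. The nodes can be approximated by rationals. So there are polynomials $q_p$ of degree $<p$ with $|w-q_p|\leq2\rho^p$ on $[-r,r]$. Fix $1<\beta<1/\rho$. By Bernstein's inequality, $|q_{p+1}-q_p|\leq4(\beta\rho)^p$ inside the ellipse with foci $\pm r$ and sum of semiaxes $\beta r$. Hence $(q_p)$ converges there, with a bound depending only on $\rho$.
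\kdok

\section{Back and forth. Bijective perturbations}\label{S3}
In this section $\k$ is an infinite cardinal with $\k^\omega=\k$, for example $2^\omega$. We write $H=\ell_2(\k)$ as an orthogonal sum $H_1\oplus H_2$ of subspaces of dimension $\k$. Thus $H$ has exactly $\k$ points.

\begin{te}\label{Tbf}
If $\Theta:H\to H_1$ is a bounded injection and $\d>0$, then there is a $\d$-Lipschitz map $\Phi:H\to H$, vanishing on an unbounded set, such that $\Theta+\Phi$ is a bijection of $H$.
\end{te}
\dok
Let $R_n=(n+2)/\d$ and let $\{e_{n,\alpha}:n\in\N,\ \alpha<\k\}$ be orthonormal. The open balls with centres $3R_ne_{n,\alpha}$ and radii $R_n$ will be called the {\it cells of rank} $n$. The cells are pairwise disjoint. The set $G$ of points lying in no cell is unbounded, since it contains the ray through $-e_{1,0}$.

A map on a cell of rank $n$ with centre $c$ is {\it admissible} iff it has the form
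\begin{equation}\label{Eadm}
x\mapsto(1-t)\,b+t(1-t)\,s+t^2(1-t)\,s',\qquad t=|x-c|/R_n,
\end{equation}
where $|b|\leq n$ and $s,s'$ are unit vectors of $H_2$. The derivative in $t$ has norm at most $n+2$. So this map is $\d$-Lipschitz and tends to $0$ at the boundary of the cell. If $\Phi$ vanishes on $G$ and is admissible on every cell, then $\Phi$ is $\d$-Lipschitz on $H$: cut a segment at the boundaries of the cells containing its ends.

Let $\Pi$ be the set of injections $\f$ into $H$ such that $\dom\f$ is the union of $G$ and fewer than $\k$ cells, and $\f-\Theta$ vanishes on $G$ and is admissible on each of these cells. Clearly $\Theta|G\in\Pi$. Let $P$ be the orthogonal projection onto $H_2$. For $\f\in\Pi$, the algebraic span $V_\f$ of $P[\ran\f]$ has Hamel dimension $<\k$, because each cell contributes at most three vectors.

\vspace{1mm}
\noindent{\it Claim.} Let $\f\in\Pi$, let $C$ be a cell of rank $n$ with centre $c$ disjoint from $\dom\f$, and let $y\notin\ran\f$ satisfy $|y-\Theta c|\leq n$. Then $\f$ has an extension $\psi\in\Pi$ with domain $\dom\f\cup C$ such that $\psi(c)=y$.
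\vspace{1mm}

Let $b=y-\Theta c$ and $V=V_\f+\R Py$. Choose unit vectors $s,s'\in H_2$ linearly independent modulo $V$, and define $\psi-\Theta$ on $C$ by (\ref{Eadm}). Then $\psi(c)=y$. For $x\in C\setminus\{c\}$ we have
$$P\psi(x)\equiv t(1-t)(s+ts')\not\equiv0\pmod V,$$
so $\psi(x)\notin\ran\f\cup\{y\}$. Moreover, $\psi(x)$ determines $t$, hence $\Theta x$, hence $x$. So $\psi$ is injective and the Claim is proved. It yields both extension properties of a back and forth system.

(bf1) Let $x\notin\dom\f$, and let $c$ be the centre of the cell containing $x$. Apply the Claim to $y=\Theta c+s_0$, where $s_0\in H_2\setminus V_\f$ is a unit vector. Then $x\in\dom\psi$.

(bf2) Let $y\notin\ran\f$. There is an unused cell of rank at least $|y|+\sup|\Theta|$, and the Claim gives $y\in\ran\psi$.

Now let $H=\{y_\xi:\xi<\k\}$. Starting from $\Theta|G$, at step $\xi$ we put $y_\xi$ into the domain and into the range, and at limit stages we take unions. Each step uses at most two cells, so before stage $\k$ we remain in $\Pi$. The union of the chain is the required bijection.
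\kdok

\section{Irreversible spaces close to a Hilbert space}\label{S4}
\begin{te}\label{Tself}
Let $\k^\omega=\k\geq\omega$ and $0<\e<\frac12$. There are a uniformly convex $\e$-Hilbertian norm $\|\cdot\|$ on $\ell_2(\k)$ and a uniformly continuous bijection $f$ of $\ell_2(\k)$ such that
\begin{equation}\label{Eself}
\|f(x)-f(y)\|=1,\quad\mbox{whenever }{\textstyle\frac12}\leq|x-y|\leq2.
\end{equation}
Consequently, $f$ preserves the distance $1$ in $X=(\ell_2(\k),\|\cdot\|)$, $f$ is not an isometry, and the unit-distance graph of $X$ is not reversible.
\end{te}
\dok
Choose $L\geq1$ with $\exp(-L/2)\leq\e/2$, and let $\d=\min\{\e/4,1/64\}$. Let $\Gamma:H\to H_1$ be given by Fact \ref{FSch} for $\alpha=1$, and let $f=\Theta+\Phi$ be given by Theorem \ref{Tbf} for $\Theta=\Gamma/\sqrt2$.

For a pair $e=(x,y)$ with $\frac12\leq|x-y|\leq2$ put
$$v_e=f(x)-f(y),\qquad w_e=\Theta x-\Theta y,\qquad n_e=w_e/|w_e|.$$
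Since $|w_e|^2=1-k(x,y)$, we have $|v_e-n_e|\leq2\d+\e/2\leq\e$.

Let $P(z)=k(z,x)-k(z,y)$. By (\ref{Ek}),
$$P(x)-P(z)\geq(1-k(x,y))\Delta(x,z)\geq{\textstyle\frac12}\Delta(x,z),$$
and similarly $P(z)-P(y)\geq\frac12\Delta(y,z)$. So, for another such pair $e'=(x',y')$ and $D=D(e,e')$,
$$\la w_e,w_e-w_{e'}\ra={\textstyle\frac12}\big(P(x)-P(x')+P(y')-P(y)\big)\geq D/4.$$
By Fact \ref{FLip}, $v_e-v_{e'}$ differs from $w_e-w_{e'}$ by at most $8\d D\leq D/8$. Also $|w_e-w_{e'}|^2\leq2D$ and $|w_e|\leq1$. Hence
$$\la n_e,v_e-v_{e'}\ra\geq D/8\qquad\mbox{and}\qquad|v_e-v_{e'}|^2\leq3D.$$
Now Fact \ref{Fnorm} gives a norm satisfying (\ref{Eself}).

If $\|x-y\|=1$, then $1-\e\leq|x-y|\leq1+\e$, so $f$ preserves the distance $1$. If $|x-y|=2$, then $\|x-y\|>1=\|f(x)-f(y)\|$. Thus $f$ is a condensation and not an automorphism.
\kdok

\section{Two distances with a non-integer ratio}\label{S5}
\begin{te}\label{Ttwo}
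Let $r>1$ be a non-integer and $0<\e<1$.

(a) For each non-zero Hilbert space $H$ there are a Hilbert space $K$, separable if $H$ is, a uniformly convex $\e$-Hilbertian norm $\|\cdot\|$ on $K$ and a uniformly continuous injection $f:(H,|\cdot|)\to(K,\|\cdot\|)$ which preserves the distances $1$ and $r$ and is not an isometry.

(b) If $H=\ell_2(\k)$, where $\k^\omega=\k\geq\omega$, then we can have $K=H$ and $f$ bijective.
\end{te}
The map will be almost linear at the scale $r$, with a small rough part. To separate a segment of length $r$ from the unit segments we use two arithmetic progressions of step $1$ through its ends. They are disjoint precisely because $r\notin\Z$.

Let $s={\rm dist}(r,\Z)$ and $J=\lceil4r\rceil$. Choose $L\geq1$ so that
$$\tau:=5J\exp(-Ls/2)\leq1/(4J),$$
and let $\Gamma$ be given by Fact \ref{FSch} for this $L$ and $\alpha=1$. A {\it chord} is a pair $e=(x,y)$ whose length $\ell_e=|x-y|$ is $1$ (a {\it short} chord) or $r$ (a {\it long} chord). For a map $F$ on $H$ we write $F_e=(Fx-Fy)/\ell_e$, and we put $u_e=(x-y)/\ell_e$. Define $p_e=\Gamma x-\Gamma y$, if $e$ is short, and
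$$p_e=\sum_{|j|\leq J}\Big(1-\frac{|j|}J\Big)\big(\Gamma(x+ju_e)-\Gamma(y+ju_e)\big),$$
if $e$ is long. In both cases $|p_e|\leq2J$. Finally, let
$$\zeta=\frac1{4JLr},\qquad c_0=\min\Big\{\frac1{2r},1-\frac1r\Big\}.$$

\begin{lem}\label{Lgap}
Let $e=(x,y)$ and $e'=(x',y')$ be chords and $g=\la p_e,\Gamma_e-\Gamma_{e'}\ra$. Then $g\geq-3$ and we have

(a) If $\ell_e=\ell_{e'}$, then $g\geq D(e,e')/(2Jr)$;

(b) If $\ell_e\neq\ell_{e'}$, then either $g\geq c_0$, or $|u_e-u_{e'}|>\zeta$ and the set $\{x,y,x',y'\}$ has diameter at most $2J$.
\end{lem}
\dok
Let $P(z)=\la p_e,\Gamma z\ra$, so that
$$g=\frac{P(x)-P(y)}{\ell_e}-\frac{P(x')-P(y')}{\ell_{e'}}.$$
Call the points at which $\Gamma$ is evaluated in $p_e$ the {\it poles}. There are at most $5J$ poles and their mutual distances are at least $s$. So a point $z$ is at distance $<s/2$ from at most one pole, and the sum of $k(z,c)$ over all the other poles $c$ is at most $\tau$. In particular, $|P(x)-1|\leq\tau$ and $|P(y)+1|\leq\tau$, whence $\frac32\leq P(x)-P(y)\leq3$. We claim that, for all $z$,
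\begin{equation}\label{EP}
P(x)-P(z)\geq\frac{\Delta(x,z)}{2J}\qquad\mbox{and}\qquad P(z)-P(y)\geq\frac{\Delta(y,z)}{2J}.
\end{equation}
By symmetry it suffices to prove the first inequality. If $|z-x|<s/2$, then by (\ref{Ek}) each pole $c\neq x$ satisfies $|k(z,c)-k(x,c)|\leq\exp(-Ls/2)\Delta(x,z)$, and so $P(x)-P(z)\geq(1-\tau)\Delta(x,z)$. If $|z-x|\geq s/2$, then $P(z)\leq1-\frac1J+\tau$, because each pole other than $x$ has coefficient at most $1-\frac1J$. So $P(x)-P(z)\geq\frac1J-2\tau\geq\frac1{2J}$.

Now (\ref{EP}) gives (a). It also gives $P(x')-P(y')\leq P(x)-P(y)$, and hence $g\geq-3$.

(b) If $e$ is short and $e'$ is long, then $g\geq\frac32(1-\frac1r)\geq c_0$. So let $e$ be long and $e'$ short. If $P(x')-P(y')\leq\frac1r$, then $g\geq\frac1{2r}\geq c_0$. We show that this inequality holds in two cases.

{\it Case 1}: $|u_e-u_{e'}|\leq\zeta$. Translation by $u_e$ shifts both progressions of poles and changes each coefficient by at most $\frac1J$. Hence $P(y'+u_e)-P(y')\leq(1+\tau)/J\leq\frac1{2r}$. Since $P$ is $2JL$-Lipschitz and $x'=y'+u_{e'}$, we get $P(x')-P(y')\leq\frac1{2r}+2JL\zeta=\frac1r$.

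{\it Case 2}: $x'$ and $y'$ are at distance at least $s/2$ from all poles. Then $P(x')-P(y')\leq2\tau\leq\frac1r$.

If neither case occurs, then $|u_e-u_{e'}|>\zeta$ and the diameter of $\{x,y,x',y'\}$ is at most $J+2r+2\leq2J$.
\kdok

\begin{prop}\label{Ptwo}
Let $K$ be a Hilbert space and $K_1\subset K$ a closed infinite-dimensional subspace with $\dim K_1\geq\dim H$. There are a bounded uniformly continuous injection $\Theta:H\to K_1$ and $\d>0$ with the following property. For every $\d$-Lipschitz $\Phi:H\to K$ there is a uniformly convex $\e$-Hilbertian norm on $K$ for which $\Theta+\Phi$ preserves the distances $1$ and $r$.
\end{prop}
\dok
We may assume that $\e<\frac12$. Fix $\eta>0$ such that $3\eta^2\leq\zeta^2/8$ and $2J\eta\leq\e/8$. By Fact \ref{FSch}, for $R>0$ there is a bounded map $\Lambda$ with
$$|\Lambda x-\Lambda y|^2=R^2\big(1-\exp(-|x-y|^2/R^2)\big).$$
We place the ranges of $\Lambda$ and $\Gamma$ in orthogonal subspaces of $K_1$. As $R\to\infty$, the displayed quantity increases to $|x-y|^2$, uniformly for bounded $|x-y|$. By polarization, $\la\Lambda_e,\Lambda_{e'}\ra-\la u_e,u_{e'}\ra\to0$ uniformly over the pairs of chords contained in sets of diameter at most $2J$. So we can fix $R$ such that
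\begin{equation}\label{EL1}
1-\eta^2c_0/4\leq|\Lambda_e|\leq1,\quad\mbox{for all chords }e,
\end{equation}
and such that, for the pairs in the second alternative of Lemma \ref{Lgap}(b),
\begin{equation}\label{EL2}
\la\Lambda_e,\Lambda_e-\Lambda_{e'}\ra\geq\zeta^2/4.
\end{equation}
Let $\Theta=\Lambda+\eta\Gamma$ and $\d=\eta^2\min\{c_0/16,\,1/(32Jr)\}$. Given $\Phi$, put
$$v_e=\Lambda_e+\eta\Gamma_e+\Phi_e,\qquad\nu_e=\Lambda_e+\eta p_e,\qquad n_e=\nu_e/|\nu_e|.$$
We have $|v_e-\Lambda_e|\leq2\eta+\d\leq\e/8$, $|\nu_e-\Lambda_e|\leq\e/8$ and $1-|\Lambda_e|\leq\e/8$. Hence $|v_e-n_e|\leq\e$ and $|\nu_e|,|v_e|\leq2$. For chords $e,e'$, and $g$ as in Lemma \ref{Lgap},
\begin{equation}\label{Emain}
\la\nu_e,v_e-v_{e'}\ra\geq\la\Lambda_e,\Lambda_e-\Lambda_{e'}\ra+\eta^2g-2|\Phi_e-\Phi_{e'}|.
\end{equation}

{\it Case 1}: $\ell_e=\ell_{e'}$. Let $D=D(e,e')$. Then $|\Lambda_e|=|\Lambda_{e'}|$, and $|\Phi_e-\Phi_{e'}|\leq4\d D$ by Fact \ref{FLip}. So by Lemma \ref{Lgap}(a) the right side of (\ref{Emain}) is at least
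$${\textstyle\frac12}|\Lambda_e-\Lambda_{e'}|^2+\eta^2D/(4Jr).$$
On the other hand, $|\Gamma_e-\Gamma_{e'}|^2\leq4D$, and so
$$|v_e-v_{e'}|^2\leq3|\Lambda_e-\Lambda_{e'}|^2+(12\eta^2+96\d^2)D.$$

{\it Case 2}: $\ell_e\neq\ell_{e'}$. Here $|v_e-v_{e'}|\leq4$ and $2|\Phi_e-\Phi_{e'}|\leq4\d\leq\eta^2c_0/4$. If $g\geq c_0$, then by (\ref{EL1}) the right side of (\ref{Emain}) is at least $\eta^2c_0/2$. Otherwise, by (\ref{EL2}), it is at least $\zeta^2/4-3\eta^2-4\d\geq\zeta^2/16$.

Thus there is $c>0$, independent of $e$ and $e'$, such that $\la n_e,v_e-v_{e'}\ra\geq c|v_e-v_{e'}|^2$. Reversing a chord changes the sign of $v_e$. Fact \ref{Fnorm} gives a norm with $\|v_e\|=1$ for all chords, which is the required conclusion.
\kdok

\noindent{\bf Proof of Theorem \ref{Ttwo}. }
For (a) take $K=K_1$ of the least possible dimension and $\Phi=0$. For (b) take $K=H$, $K_1=H_1$ and the map $\Phi$ given by Theorem \ref{Tbf}. In both cases $f=\Theta+\Phi$ is bounded on an unbounded set, so it is not an isometry.
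\kdok

\section{Centres of simplices. Reversibility of Hilbert spaces}\label{S6}
In the rest of the paper $H$ and $K$ are Hilbert spaces, $H$ is infinite-dimensional, $f:H\to K$ preserves the distance $1$, and $a=1/\sqrt2$. No regularity of $f$ is assumed.

\begin{te}\label{THil}
Each of the following conditions implies that $f$ is an affine isometry:

(i) $f$ is onto;

(ii) $f$ preserves some distance $r\neq1$ as well.

\noindent In particular, the unit-distance graph of $H$ is reversible.
\end{te}
The main assertion is (i). Part (ii) is a by-product, which shows that for infinite-dimensional $H$ the norm in Theorem \ref{Ttwo} cannot be a Hilbert norm. The theorem follows from the next three propositions and, for nonseparable $H$, from Proposition \ref{Pproper}.

\begin{prop}\label{PM}
There is a map $M:H\to K$ such that

(a) $|f(x)-M(m)|=a$, whenever $|x-m|=a$;

(b) If $(e_i)$ is orthonormal, then the vectors $f(m+ae_i)-M(m)$ are pairwise orthogonal;

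(c) $M$ is $1$-Lipschitz.
\end{prop}
\dok
Fix $m$. For an orthonormal $k$-tuple $(e_i)$, the points $f(m+ae_i)$ form a regular simplex with unit edges; consider its centroid. If a $k$-tuple and a $k'$-tuple are orthogonal to each other, the squared distance between their centroids is $\frac1{2k}+\frac1{2k'}$. Any two tuples are orthogonal to an arbitrarily long third one. So their centroids are at distance at most $(2k)^{-1/2}+(2k')^{-1/2}$. Thus the centroids converge, as $k\to\infty$, to a point $M(m)$ which does not depend on the tuples.

A vertex is at squared distance $\frac12(1-\frac1k)$ from the centroid, which gives (a). Then (b) follows from the Pythagorean theorem. By (a) and (b), the centroid of each $k$-tuple is at distance $(2k)^{-1/2}$ from $M(m)$.

(c) Let $|m-m'|=r_k:=\sqrt{2/k}$. Take a regular simplex with $k$ vertices and unit edges, centred at $\frac12(m+m')$ and orthogonal to $m-m'$. Its vertices lie on $S(m,a)\cap S(m',a)$. So the centroid of its image is at distance $(2k)^{-1/2}$ from both $M(m)$ and $M(m')$, and $|M(m)-M(m')|\leq r_k$. Two points at distance $d$ are joined by at most $d/r_k+2$ steps of length $r_k$. Letting $k\to\infty$ we obtain (c).
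\kdok

\begin{prop}\label{Pspread}
If $M$ is an isometry on some open ball, then $f$ is an affine isometry.
\end{prop}
\dok
On that ball $M$ agrees with an affine isometry $T:H\to K$; let $T_0$ be its linear part. Suppose that $z\in K$ satisfies $|z-Tp|=\rho$ for all $p$ in a non-empty relatively open subset of $S(y,\rho)$. For these $p$ we have
$$2\la z-Ty,T_0(p-y)\ra=|z-Ty|^2.$$
An open piece of a sphere lies in no hyperplane. So the functional $\la z-Ty,T_0(\cdot)\ra$ is zero, and $z=Ty$.

Taking $\rho=a$ and using Proposition \ref{PM}(a), we see that $f=T$ on the open set of all $y$ such that $S(y,a)$ meets the ball. So the interior $O$ of the set $\{f=T\}$ is non-empty. Taking $\rho=1$, we see that $f=T$ on the open set of all $y$ such that $S(y,1)$ meets $O$. Thus $O$ is closed under steps of length $1$, and $O=H$.
\kdok

\begin{prop}\label{Psmall}
Suppose that there are sets $B_1\supset B_2\supset\dots$ in $H$ such that ${\rm diam}\,B_n\leq1/n$ and each $f[B_n]$ is dense in some non-empty open set $O_n\subset K$. Then $f$ is an affine isometry.
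\end{prop}
\dok
Choose $x_n\in B_n$ with $f(x_n)\in O_n$, and let $x=\lim x_n$. For unit vectors $e$ put
$$g_n(e)=\frac{M(x_n+ae)-f(x_n)}a,\qquad g(e)=\frac{M(x+ae)-f(x)}a.$$
By Proposition \ref{PM}, these are $1$-Lipschitz maps between the unit spheres. Hence they do not decrease inner products.

First we show that $g$ preserves orthogonality. Let $d,e$ be orthonormal. By density there is $x'\in B_n$ such that $0<|f(x')-f(x_n)|\leq1/n$ and the unit vector $w$ in the direction of $f(x')-f(x_n)$ satisfies $|w-g_n(e)|\leq1/n$. Let $p_n$ be the unit vector in the direction of $x'-x_n$, and let $\beta=|x'-x_n|/2a$.

For a unit vector $c\perp p_n$ put $\tilde c=\sqrt{1-\beta^2}\,c+\beta p_n$. Then $|c-\tilde c|\leq2\beta$ and $x_n+a\tilde c\in S(x_n,a)\cap S(x',a)$. So $M(x_n+a\tilde c)$ is at distance $a$ from both $f(x_n)$ and $f(x')$, which gives $\la g_n(\tilde c),w\ra=|f(x')-f(x_n)|/2a$. Consequently,
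\begin{equation}\label{Eeq}
|\la g_n(c),g_n(e)\ra|\leq4/n,\quad\mbox{for all unit vectors }c\perp p_n.
\end{equation}
Since $\la c,e\ra\leq\la g_n(c),g_n(e)\ra$, the component of $e$ orthogonal to $p_n$ has norm at most $4/n$. Therefore $\la d,p_n\ra\to0$, and there are unit vectors $c_n\perp p_n$ converging to $d$. By (\ref{Eeq}), $\la g_n(d),g_n(e)\ra\to0$; that is, $|M(x_n+ad)-M(x_n+ae)|\to1$. By the continuity of $M$ we obtain $g(d)\perp g(e)$.

Now let $c=\lambda d+\mu e$ be a unit vector, where $\lambda,\mu\geq0$. Then $\la g(c),g(d)\ra\geq\lambda$ and $\la g(c),g(e)\ra\geq\mu$, which forces $g(c)=\lambda g(d)+\mu g(e)$. Applying this to the orthonormal pairs $(d,e)$, $(-d,e)$ and $(a(e+d),a(e-d))$, we get
$$g(e)={\textstyle\frac12}\big(g(d)+2g(e)+g(-d)\big).$$
So $g$ is odd, and it is linear and isometric on every great circle. Thus $M$ agrees on $S(x,a)$ with an affine isometry of $H$. Being $1$-Lipschitz, it agrees with that isometry on each chord of this sphere, hence on the ball. Proposition \ref{Pspread} completes the proof.
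\kdok

\noindent{\bf Proof of Theorem \ref{THil}. }
(ii) After rescaling we may assume that $r>1$. Let $|m-m'|^2=r^2-1$, and take an orthonormal family $\{e_i,e'_j:i,j\in\N\}$ orthogonal to $m-m'$. Then $|f(m+ae_i)-f(m'+ae'_j)|=r$. Let $i\to\infty$ and then $j\to\infty$. Orthogonal bounded sequences are weakly null, so Proposition \ref{PM} gives $r^2=|M(m)-M(m')|^2+1$. Thus the $1$-Lipschitz map $M$ preserves the distance $\sqrt{r^2-1}$, and hence all smaller distances. Apply Proposition \ref{Pspread}.

(i) We find sets $B_n$ as in Proposition \ref{Psmall}.

{\it Case 1}: $H$ is separable. Each subset of $H$ is a countable union of sets of arbitrarily small diameter, and $f[H]=K$ is not meager. So we can choose the sets $B_n$ recursively with $f[B_n]$ not meager.

{\it Case 2}: $H$ is not separable. By the Baire theorem there is a ball $B_0$ such that $f[B_0]$ is somewhere dense. Suppose that $B_{n-1}\subset B_0$ and that $f[B_{n-1}]$ is dense in a neighbourhood of a point $z$. Then $z$ has a neighbourhood $O$ such that $B_{n-1}\cap f^{-1}[O]$ is a finite union of sets of diameter at most $1/n$. Indeed, otherwise we could choose a $\frac1{2n}$-separated sequence $(x_j)$ in $B_0$ with $f(x_j)\to z$, contrary to Proposition \ref{Pproper} below. One of these finitely many sets has a somewhere dense image, and we take it as $B_n$.
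\kdok

\section{Nonseparable Hilbert spaces}\label{S7}
\begin{prop}\label{Pproper}
Let $H$ be nonseparable and let $f[H]$ be unbounded. If $(x_j)$ is a bounded sequence and $(f(x_j))$ converges, then $(x_j)$ has a convergent subsequence.
\end{prop}
Suppose that this is false. Passing to a subsequence, we have
$$x_j=x_0+se_j+o(1)\qquad\mbox{and}\qquad f(x_j)\to z,$$
where $s>0$ and $(e_j)$ is orthonormal. Fix $y_0$ with $|f(y_0)-z|\geq3$, and let $H_0$ be the closed span of $y_0$, $x_0$ and all $x_j$ and $e_j$. We will show that certain averages of $f$ are analytic, and so carry information from the points $x_j$ to $y_0$.

Let $\Gamma$ be given on $K$ by Fact \ref{FSch} for $L=1$ and $\alpha=2$. Put $\theta=\exp(-1)$ and
$$g=\Gamma\circ f,\qquad u(x)=\la g(x),\Gamma z\ra=\exp(-|f(x)-z|^2).$$
Then $|g|=1$, and $\la g(x),g(y)\ra=\theta$ whenever $|x-y|=1$. So $g/\sqrt{2-2\theta}$ preserves the distance $1$. By Proposition \ref{PM} and Bessel's inequality, there is a $2$-Lipschitz function $U:H\to\R$ such that
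\begin{equation}\label{EBes}
\sum_i\big(u(m+h_i)-U(m)\big)^2\leq1,
\end{equation}
whenever $m\in H$ and the $h_i$ are pairwise orthogonal vectors of length $a$.

Choose an orthonormal family $\{d_{i,\alpha}:i,\alpha\in\N\}$ orthogonal to $H_0$. For integers $n\geq1$ and $N\geq0$ consider the random vector
$$\xi_{n,N}=(2n)^{-1/2}\sum_{i=1}^Nd_{i,\alpha_i},$$
where $\alpha_1,\dots,\alpha_N$ are independent and uniform in $\{1,\dots,n^2\}$. Then $|\xi_{n,N}|^2=N/2n$. All expectations below are finite sums, so no measurability is needed. Let $\U$ be an ultrafilter on $\N$ containing, for each $q\in\N$, the set of multiples of $q$. For $m\in H_0$ and rational $t\geq\frac12$ define
$$W(m,t)=\lim_{n\to\U}\E u(m+\xi_{n,2tn}).$$

\begin{lem}\label{LW}
(a) $|W(m,t)-W(m',t')|\leq2|m-m'|+2|t-t'|^{1/2}$. So $W$ extends continuously to all real $t\geq\frac12$.

(b) If $m\in H_0$ and $\s,t$ are rational, where $|\s|<a$ and $t\geq\frac12$, then
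$$\lim_{j\to\infty}W(m+\s e_j,t)=W(m,t+\s^2).$$
\end{lem}
\dok
For $\s,t$ as in (b) write $\xi_{n,2tn}=\xi'+\xi''$, where $\xi''$ consists of the last $(1-2\s^2)n$ terms. Adding $j$ modulo $n^2$ to all the indices $\alpha_i$ in $\xi''$ gives vectors $\xi''_j$, $1\leq j\leq n^2$. They are pairwise orthogonal, and each pair $(\xi',\xi''_j)$ has the same distribution as $(\xi',\xi'')$. So the vectors $\s e_j+\xi''_j$ are orthogonal and of length $a$. By (\ref{EBes}), applied at the point $m+\xi'$, and Jensen's inequality,
\begin{equation}\label{Eav}
\sum_{j=1}^{n^2}\Big(\E u(m+\s e_j+\xi_{n,2tn})-\E U(m+\xi_{n,(2t+2\s^2-1)n})\Big)^2\leq1.
\end{equation}
For $\s=0$ all the terms are equal, whence $W(m,t)=\lim_\U\E U(m+\xi_{n,(2t-1)n})$. This gives (a), since $U$ is $2$-Lipschitz. For general $\s$, (\ref{Eav}) now gives
$\sum_j(W(m+\s e_j,t)-W(m,t+\s^2))^2\leq1$, and (b) follows.
\kdok

\begin{lem}\label{Lan}
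For each rational $t>\frac12$ there are $\eta,C>0$ with the following property. For all $m\in H_0$ and all unit vectors $v\in H_0$, the function $w(\s)=W(m+\s v,t)$ extends to a holomorphic function on the strip $|{\rm Im}\,\s|<\eta$, bounded by $C$.
\end{lem}
\dok
Since $m$ is arbitrary, it suffices to find an extension to a disc about $0$, with radius and bound depending only on $t$. Put $N=2tn$ and $b=2t-1>0$.

{\it Step 1: an identity for kernels.} For rational $\s$ regard $G^\s=g(m+\s v+\xi_{n,N})$ as a function of $\alpha=(\alpha_1,\dots,\alpha_N)$. Let $G^\s=\sum_AG^\s_A$, $A\subset\{1,\dots,N\}$, be its Hoeffding decomposition (see \cite{OD}, Chapter 8). The summands for different $A$ lie in orthogonal subspaces of $L_2$, and $G^\s_\emptyset=\E G^\s$. Averaging over the coordinates in a set $I$ fixes $G^\s_A$, if $A\cap I=\emptyset$, and annihilates it otherwise. The kernels
$$Q_k^n(\s,\s')=\sum_{|A|=k}\E\la G^\s_A,G^{\s'}_A\ra$$
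are positive definite, and $\sum_k|Q_k^n(\s,\s')|\leq1$. The same holds for $Q_k=\lim_\U Q_k^n$. Since $\Gamma z$ is a unit vector, the kernel $Q_0(\s,\s')-w(\s)w(\s')$ is positive definite as well.

Let $|\s-\s'|<1$ and $d=(1-(\s-\s')^2)n$, which is an integer for $\U$-almost all $n$. Obtain $\alpha'$ from $\alpha$ by resampling the coordinates in a uniformly chosen $d$-element subset of $\{1,\dots,N\}$. With probability at least $1-1/n$ all these coordinates change. In that event the points at which $g$ is evaluated in $G^\s(\alpha)$ and $G^{\s'}(\alpha')$ are at squared distance $(\s-\s')^2+d/n=1$. Hence
$$\sum_k\frac{\binom{N-d}k}{\binom Nk}\,Q^n_k(\s,\s')=\E\la G^\s(\alpha),G^{\s'}(\alpha')\ra=\theta+O(1/n).$$
The $k$-th coefficient is at most $\gamma^k$ and tends to $\gamma^k$, where
$$\gamma=\gamma(\s,\s')=1-\frac dN=\frac{b+(\s-\s')^2}{b+1}<1.$$
Passing to the limit we obtain
\begin{equation}\label{Eid}
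\sum_{k=0}^\infty\gamma(\s,\s')^k\,Q_k(\s,\s')=\theta,\quad\mbox{for rational }\s,\s'\mbox{ with }|\s-\s'|<1.
\end{equation}

{\it Step 2: polynomial approximation.} The function $\chi(\s)=b/(b+\s^2)$ is the characteristic function of a Laplace random variable $Y$. So $\chi(\s-\s')-\chi(\s)\chi(\s')$, being the covariance kernel of $\exp(i\s Y)$, is positive definite. Put
$$\Omega(\s,\s')=\frac{\chi(\s-\s')}{\chi(\s)\chi(\s')}.$$
Then $\Omega-1$ is positive definite, and so is
$$\gamma\Omega=\frac{(b+\s^2)(b+\s'^2)}{b(b+1)}.$$
At the origin $\Omega=1$ and $\gamma\Omega=b/(b+1)$. So we can choose $R>0$, $0<r\leq\min\{R/4,1/4\}$ and $\frac12\leq\rho<1$, depending only on $t$, such that $\Omega$ is holomorphic with $|\Omega|\leq2$ for complex $|\s|,|\s'|\leq R$, and $\gamma\Omega\leq\rho$ on $[-r,r]^2$.

Let $p\geq1$. Multiplying (\ref{Eid}) by $\Omega^p$ gives
$$\theta\,\Omega^p=\Omega^pQ_0+\sum_{k=1}^p(\gamma\Omega)^k\Omega^{p-k}Q_k+\Omega^p\sum_{k>p}\gamma^kQ_k.$$
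On the rationals of $[-r,r]$ the middle sum and $(\Omega^p-1)Q_0$ are positive definite, and the last term is at most $\rho^p$ in absolute value. So for a measure $\mu$ as in Fact \ref{FBer},
$$\Big(\int w\,d\mu\Big)^2\leq\iint Q_0\,d\mu\,d\mu\leq\theta\iint\Omega^p\,d\mu\,d\mu+\rho^p.$$
For fixed $\s'$, by Cauchy's estimates, $\Omega(\cdot,\s')^p$ differs on $[-r,r]$ from its Taylor polynomial of degree $<p$ by at most $2^p\sum_{i\geq p}4^{-i}\leq2\rho^p$. Since $\mu$ annihilates that polynomial, $(\int w\,d\mu)^2\leq3\rho^p$. Now Fact \ref{FBer} applies, with $\sqrt\rho$ in place of $\rho$.
\kdok

\noindent{\bf Proof of Proposition \ref{Pproper}. }
Fix $m\in H_0$ and a rational $t>\frac12$. By Lemmas \ref{LW}(b) and \ref{Lan} and Vitali's theorem, the functions $\s\mapsto W(m+\s e_j,t)$ converge on a strip to a holomorphic function, which equals $W(m,t+\s^2)$ for $|\s|<a$. So $W(m,\cdot)$ is real analytic on $(t,t+\frac12)$. As $t$ is arbitrary, it is real analytic on $(\frac12,\infty)$. By the identity theorem,
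\begin{equation}\label{Efar}
\lim_{j\to\infty}W(m+\s e_j,t)=W(m,t+\s^2),\quad\mbox{for all real }\s.
\end{equation}

Now let $\lambda=|m-x_0|^2<\frac12$, let $t\in(\frac12,1-\lambda)$ be rational, and put $\s=s+\sqrt{1-\lambda-t}$. Then $|m+\s e_j-x_j|^2\to1-t$. So there are $y_j\in H_0$ with $|y_j-x_j|^2=1-t$ and $y_j-(m+\s e_j)\to0$. Each value of $y_j+\xi_{n,2tn}$ is at distance $1$ from $x_j$. Hence
$$|W(y_j,t)-\theta|\leq|\Gamma z-g(x_j)|\to0.$$
By Lemma \ref{LW}(a) and (\ref{Efar}), $W(m,t+\s^2)=\theta$. Here
$$t+\s^2=1-\lambda+s^2+2s\sqrt{1-\lambda-t}.$$
Since $s>0$, these numbers are dense in an interval as $t$ varies. So $W(m,\cdot)$ is identically $\theta$.

Thus $W(m,1)=\theta$ for all $m\in H_0$ near $x_0$. Lemma \ref{Lan}, applied to a line through $x_0$ and $y_0$, gives $W(y_0,1)=\theta$. But $|\xi_{n,2n}|=1$, so $|f(y_0+\xi_{n,2n})-z|\geq2$. Therefore $W(y_0,1)\leq\exp(-4)<\theta$, a contradiction.
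\kdok

\begin{rem}\rm
The bijections in Theorems \ref{Tself} and \ref{Ttwo}(b) act on nonseparable spaces, and the targets in Theorem \ref{Ttwo}(a) are infinite-dimensional. We do not know whether such bijections exist between separable strictly convex spaces. Our results also do not decide (Q1) for finite-dimensional targets.
\end{rem}

\end{document}
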